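# Three-body recombination into deep bound states beyond the zero-range limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold recombination constant of identical bosons with large scattering length $a$ is calculated through fourth order in the range of the interaction and to all orders in the coupling to deep bound states. For either sign of $a$, the rates keep their zero-range form once the Efimov exponent $s_0$ is replaced by an exponent $\sigma=s_0+0.3528\,r/a+\dots$ fixed by two-body data, where $r$ is the effective range. All other corrections are contained in one complex phase common to both sides of the resonance. For $a>0$, the largest possible rate is $67.12\,(1-2.225\,r/a+\dots)\,\hbar a^4/m$. For $a<0$, the prefactor of the line shape has a relative correction of only $-0.008\,r/a$.

---

Three-body recombination limits the lifetime of an ultracold Bose gas and is the main experimental probe of Efimov states. The loss features that are easiest to observe lie where the scattering length $a$ exceeds the range $\ell$ of the interaction by only a modest factor. A quantitative description therefore needs the corrections in $\ell/a$.

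We write the event rate in a nondegenerate gas as $\alpha n^3$. The recombination constant has a part $\alpha_S$ from the shallow dimer, which exists only for $a>0$ [1], and a part $\alpha_D$ from deep dimers. Braaten and Hammer calculated $\alpha_D$ numerically at zero range, to first order in the inelastic coupling, and found log-periodic resonances for $a<0$ [2]. The zero-range problem has since been solved for any inelasticity $\eta$ [3–6]. For example,

$$
\alpha_D=\frac{C}{2}\,\frac{\coth(\pi s_0)\,\sinh2\eta}{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta}\,\frac{\hbar a^4}{m}\qquad(a<0),\tag{1}
$$

where $C=128\pi^2(4\pi-3\sqrt3)$, $s_0\approx1.00624$, and $a_-$ is the position of a resonance. Nonzero energies have also been treated at zero range [7].

Less is known about range corrections. In effective field theory (EFT), the leading and subleading corrections to $\alpha_S$ have been computed numerically [8]. If $a$ is varied, a second three-body parameter is needed at first order [9]. Ji, Braaten, Phillips, and Platter showed that the first-order shifts of the loss features follow from a running three-body parameter, whose coefficient they determined numerically [10]. The rates themselves have been described by empirical modifications of the zero-range formulas [11].

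In this Letter, we derive $\alpha_D$ and $\alpha_S$ in closed form through order $(\ell/a)^4$, for arbitrary $\eta$. This is the last order before a second hyperspherical channel brings in new three-body parameters. We use a Barnes integral, as in the zero-range solutions [4,5]. The range turns the first-order difference equation of those works into one of higher order. We treat it with a Floquet exponent, a device familiar from Hill's equation and from two-body scattering by power-law potentials [12].

We set $\hbar=m=1$ and use the Jacobi coordinates $\mathbf x_i=\mathbf r_j-\mathbf r_k$ and $\mathbf y_i=(2\mathbf r_i-\mathbf r_j-\mathbf r_k)/\sqrt3$, with $x_i=\rho\cos\theta_i$ and $y_i=\rho\sin\theta_i$. At zero energy and outside the range of the forces, $(\nabla_x^2+\nabla_y^2)\Psi=0$. The $s$-wave phase shift satisfies $k\cot\delta_0=q+\tfrac12rk^2+vk^4+\dots$, where $q=-1/a$. Let $u(x,y)$ be $xy\Psi$ averaged over the direction of $\mathbf x$. A pair has $k^2=\partial_y^2$, so the two-body interaction amounts to the boundary condition [13]

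$$
\partial_xu=\left(q+\tfrac12r\,\partial_y^2+v\,\partial_y^4\right)u\qquad(x=0).\tag{2}
$$

We count $r$ as first order in $\ell$ and $v$ as third order. The $k^6$ term and $d$-wave scattering first enter at fifth order. **All equations below are identities between power series in $\ell$, valid through fourth order.**

The free equation is solved by

$$
\Psi_\nu=-\Gamma(-\nu)\,\rho^{\nu}\sum_{i=1}^3\frac{\sin\nu\theta_i}{x_iy_i}.
$$

Define $b_\nu=-\Gamma(-\nu)\sin(\pi\nu/2)\,y^\nu$. It obeys $\partial_y^2b_\nu=-b_{\nu-2}$ and has poles only at positive odd $\nu$. When one pair coincides, the other two have $\theta_i=\pi/6$. Hence $\Psi_\nu$ gives $u=b_\nu$ and $\partial_xu=-L(\nu)b_{\nu-1}$ at $x=0$, where

$$
L(\nu)=1-\frac{8}{\sqrt3}\,\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)} .
$$

This even function has simple poles at the odd integers. It has simple zeros at $\pm is_0$ and $\pm4$. Its other zeros are real and noninteger, $\pm s_1,\pm s_2,\dots$, with $s_1\approx4.465$ [3,5]. The right side of Eq. (2) minus the left side, evaluated on $\Psi_\nu$, is

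$$
L(\nu)\,b_{\nu-1}+q\,b_\nu-\tfrac12r\,b_{\nu-2}+v\,b_{\nu-4}.\tag{3}
$$

A superposition with coefficients $q^\nu f(\nu)$ therefore leads to

$$
f(\nu-1)+L(\nu)f(\nu)+\epsilon f(\nu+1)+\tau f(\nu+3)=0,\qquad \epsilon=\frac{r}{2a},\quad\tau=-\frac{v}{a^3}.\tag{4}
$$

We first construct the Efimov waves at short distances. Let

$$
\Psi^+=\sum_{j}c_j\,q^j\,\Psi_{i\sigma+j},\qquad c_0=1,\qquad\Psi^-=(\Psi^+)^* .
$$

Equation (2) requires $c_{j-1}+L_jc_j+\epsilon c_{j+1}+\tau c_{j+3}=0$, where $L_j=L(i\sigma+j)$. Iterating the equations with $j\ne0$ gives $c_j$ as a sum over walks from $j$ that stop on reaching $0$. The steps $-1,+1,+3$ have weights $1,\epsilon,\tau$, and each visit to a site $j'\neq0$ gives a factor $-1/L_{j'}$. Only finitely many walks contribute at each order. The equation with $j=0$ then determines $\sigma$:

$$
L_0+\sum_{\text{walks from }0\text{ to }0}(\text{weight})=0.\tag{5}
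$$

Reversing the order of the steps sends each visited site $j$ to $-j$. Since $L_{-j}=L_j^*$ for real $\sigma$, the sum is real. The zero of $L$ at $is_0$ is simple, so Eq. (5) has a unique power series solution $\sigma=s_0+O(\ell)$, and this solution is real. Written out through third order, Eq. (5) is

$$
L_0=2\,\mathrm{Re}\left[\frac{\epsilon}{L_1}+\frac{\epsilon^2}{L_1^2L_2}+\frac{\epsilon^3}{L_1^2L_2^2}\Big(\frac1{L_1}+\frac1{L_3}\Big)+\frac{\tau}{L_1L_2}\Big(\frac1{L_3}+\frac1{L_{-1}}\Big)\right].\tag{6}
$$

For $j<0$, the coefficient $c_j$ is at least of order $|j|$. Thus $c_jq^j$ contains no negative powers of $q$, and $\Psi^\pm$ pass smoothly through $1/a=0$.

The region $\rho\sim\ell$ enters through the condition

$$
\rho^2\left[\Psi-A_+\Psi^+-A_-\Psi^-\right]\to0\quad(\rho\to0),\qquad \frac{A_+}{A_-}=\ell^{-2i\sigma}e^{2i\xi},\tag{7}
$$

imposed order by order. Here we use the standard EFT power counting [3,14]. It says that the complex short-distance parameter $\xi$ is a smooth function of $1/a$. It also says that the irregular solution $\rho^{-2-s_1}$ of the next channel has an amplitude of order $\ell^{s_1}$, which is beyond fourth order. Equations (2) and (7) are our only physical input.

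The conserved flux is a real antisymmetric bilinear form in $\Psi^*$ and $\Psi$. Because $\Psi^-=(\Psi^+)^*$, the flux lost to deep states is proportional to $|A_-|^2-|A_+|^2$. The inelasticity is therefore $\eta=\mathrm{Im}\,\xi\geq0$.

We seek the solution with $\Psi\to1$ at large $\rho$ and, for $a>0$, an outgoing atom–dimer wave. The latter follows from the usual prescription $q\to q-i0$, so that $\arg q=-\pi$. The solution is unique. Indeed, the lowest-order term in the difference of two solutions would solve the zero-range problem with no incoming wave. This is possible only if a stable trimer lies exactly at threshold, where Eq. (1) is singular.

To construct the solution, we need a meromorphic function $f$ that obeys Eq. (4). The ratio $M(\nu)=-f(\nu-1)/f(\nu)$ must satisfy

$$
\frac{M(\nu)}{L(\nu)}=1-\frac{\epsilon}{L(\nu)M(\nu+1)}-\frac{\tau}{L(\nu)M(\nu+1)M(\nu+2)M(\nu+3)} ,\tag{8}
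$$

and we define $M$ by iterating this equation. The term of order $n$ in $1/M$ is a polynomial in $1/L(\nu+j)$ with $0\le j\le n$.

Choose an upward contour $\mathcal D$ in the half plane $\mathrm{Re}\,\nu\le-\frac12$ that is symmetric about the real axis and meets each horizontal line once. It crosses the real axis at $-\frac12$, passes to the left of $\pm is_0-4$, and is vertical far from the real axis. Between $\mathcal D-1$ and $\mathcal D$, set

$$
\ln f(\nu)=-\frac1{2i}\int_{\mathcal D}d\mu\;\ln[-M(\mu)]\;\big[\cot\pi(\mu-\nu)-\cot\pi\mu\big],\tag{9}
$$

with the logarithm real at $\mu=-\frac12$, where $L<0$. The Plemelj formula gives $f(\nu-1)=-M(\nu)f(\nu)$ on $\mathcal D$. This relation continues $f$ to a meromorphic solution of Eq. (4), with $f(-1)=1$ and $f(\nu^*)=f(\nu)^*$ for real $a$. It has three properties that we will need.

(i) *Each order of $f$ falls off as $e^{-\pi|\mathrm{Im}\,\nu|}$ times a power in any vertical strip.* The contour passes to the left of the zeros $\pm is_0$, so $\ln(-L)\to\mp i\pi$ as $\mathrm{Im}\,\mu\to\pm\infty$. The ratio $M/L$ tends to a constant. Equation (9) then gives $\ln f=[\pm i\pi+O(\ell)]\,\nu+O(1)$.

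(ii) *At order $n\le4$, every noninteger pole of $f$ has the form $z+j$, where $z\in\{\pm is_0,s_1,s_2,\dots\}$ and $j\ge-n$ is an integer.* To the right of $\mathcal D$, this follows from $f(\nu)=-f(\nu-1)/M(\nu)$. To continue to the left, we solve Eq. (4) for $f(\nu-1)$. This requires $f(\nu+1)$ only through third order and $f(\nu+3)$ only through first order. Neither has a noninteger pole for $\nu$ to the left of $\mathcal D$, so none is generated there.

(iii) *As $\delta\to0$, $f(j+\delta)$ is finite for $j=-1,0$, is $O(\delta)$ for $j=1,2,4$, and is $O(\delta^2)$ for $j=3$ and $j\geq5$. Moreover,*

$$
\frac{f(-2+\delta)}{f(2+\delta)}\simeq\frac{3w}{\delta^2},\qquad w=\frac{64\,(4\pi-3\sqrt3)}{9\sqrt3\,\pi^2},\tag{10}
$$

*with no range correction.* To see this, consider the integers $j\ge-1$. The product of $L$ at two consecutive ones diverges, except for the pairs $(3,4)$ and $(4,5)$, where it is finite and nonzero. The product at four consecutive ones always diverges. Induction on the order in Eq. (8) shows that $M/L=1+O(\ell)$ is regular at these integers and equals $1$ except at $3$ and $4$. The stated powers of $\delta$ follow by stepping to the right from $f(-1)=1$. The ratio in Eq. (10) is $\prod_{j=-1}^2M(j+\delta)$. Its limit follows from $L(\pm1+\delta)\simeq\pm8/(\sqrt3\pi\delta)$, $L(0)=1-4\pi/(3\sqrt3)$, and $L(2)=3$.

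Multiplying $f$ by a function of period 1 preserves Eq. (4). We now show that the scattering state is

$$
\Psi=\int_{\mathcal C}\frac{d\nu}{2\pi i}\,F(\nu)\,\Psi_\nu,\qquad F(\nu)=N\,q^\nu f(\nu)\,(\cot\pi\nu+c),\tag{11}
$$

for a suitable constant $c$. The contour $\mathcal C$ consists of the upward line $\mathrm{Re}\,\nu=-\frac92$ and small counterclockwise circles around $\nu=-4,\dots,2$. The real constant $N$ is fixed by $F(2)=\frac13$. By (i), the integral converges for $|\arg q|<\pi$, and $a>0$ is reached as a limit. By (iii), $F$ is finite at the positive integers and vanishes at $3$ and $5$.

To verify Eq. (2), we integrate expression (3) against $F$. In its last three terms, we move the contour to $\mathcal C-1$, $\mathcal C+1$, and $\mathcal C+3$, respectively. By (ii), no noninteger pole is crossed at the order to which each term is needed. The integers crossed are $2$ for $Fb_\nu$, $3$ for $Fb_{\nu-2}$, and $3,4,5$ for $Fb_{\nu-4}$. The only singular factor at these points is $b_1$, and it multiplies $F(3)=0$ or $F(5)=0$. After a shift of the integration variable, all four terms contain $b_{\nu-1}$, and their sum vanishes by Eq. (4).

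To verify Eq. (7), we move the line to $\mathrm{Re}\,\nu=\frac14<s_1-4$. The integer poles that are crossed cancel against their circles. Up to terms for which $\rho^2\Psi\to0$, only the poles at $\pm is_0+j$ contribute.

The polar parts $p_j$ of $f$ at $is_0+j$ obey Eq. (4) up to regular terms. So do the functions $Bc_j/(\nu-i\sigma-j)$, expanded in $\ell$, for any constant $B$. Consider the lowest order at which the two sets differ. At that order, the difference $d_j$ vanishes for $j<-4$, and $d_{j-1}+Ld_j$ is regular. Now $L(is_0+j)\ne0$ for $j\neq0$, and the zero at $j=0$ is simple. Hence $d_j=0$ for $j<0$, $d_0$ is a simple pole, and its residue fixes all the other $d_j$. The difference can thus be removed by adjusting $B$ at that order. By induction,

$$
p_j=\frac{B\,c_j}{\nu-i\sigma-j}.
$$

Here $B=|B|e^{i\beta}$ is a power series in $\epsilon$ and $\tau$. Its leading term is nonzero, because the zeroth-order $f$ has a pole at $is_0$. The poles at $-is_0+j$ follow by complex conjugation.

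The periodic factor in Eq. (11) has the same value at all the points $i\sigma+j$. Therefore $\Psi$ has the form (7), with

$$
A_+=-NB\,q^{i\sigma}(c-i\coth\pi\sigma),\qquad A_-=-NB^*q^{-i\sigma}(c+i\coth\pi\sigma).
$$

The required ratio $A_+/A_-$ is obtained for

$$
c=-\coth(\pi\sigma)\,\cot\!\big[\Phi+i\eta+i\pi\sigma\,\Theta(a)\big],\tag{12}
$$

where $\Theta$ is the step function and

$$
\Phi+i\eta=\sigma\ln\frac{|a|}{\ell}+\xi-\beta=\sigma\ln\frac{|a|}{\ell}+\sum_{n=0}^4z_n\Big(\frac{\ell}{a}\Big)^n .\tag{13}
$$

Since $\xi$ and $\beta$ are smooth in $1/a$, the complex constants $z_n$ are the same for both signs of $a$.

At large $\rho$, the circles in $\mathcal C$ give the asymptotic expansion of $\Psi$. Near $\nu=2$ we have $\Psi_\nu\simeq3/(\nu-2)$, so the leading term is $3F(2)=1$. The residues at $\nu=1,0,-1$ are real. At $\nu=-2$ we have $\Psi_{-2}=6/\rho^4$, and Eq. (10) gives

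$$
F(-2+\delta)=\frac{wa^4}{\delta^2}\Big[1+\delta\,(\pi c+i\arg q+\text{real})+\dots\Big].
$$

The double pole produces the known $a^4\rho^{-4}\ln\rho$ term in the three-boson wave function [15]. The leading imaginary part is

$$
\mathrm{Im}\,\Psi\simeq\frac{6\pi wa^4}{\rho^4}\,[\mathrm{Im}\,c-\Theta(a)].
$$

The total rate is the inward three-atom flux through a large hypersphere [15]. The current is $-2\,\mathrm{Im}\,\Psi^*\partial_\rho\Psi$, the area is $\pi^3\rho^5$, and the Jacobian of our coordinates is $3\sqrt3/8$. The Bose enhancement factor $3!$ cancels the $1/3!$ from counting triples. Since $18\sqrt3\,\pi^4w=C$, we find

$$
\alpha_S+\alpha_D=C\,a^4\,[\mathrm{Im}\,c-\Theta(a)].\tag{14}
$$

For $a>0$, the two contributions must be separated. Write $\cot\pi\nu+c=(\cot\pi\nu+i)+(c-i)$ in Eq. (11). With $\arg q=-\pi$, the factor $q^\nu$ cancels the decay of $f$ only at the upper end of the contour. There, $\cot\pi\nu+i$ is exponentially small. The line integral of the first part thus converges uniformly up to $\theta_i=\pi/2$ and contains no atom–dimer wave. The dimer amplitude is therefore proportional to $c-i$, and $\alpha_S$ is proportional to $|c-i|^2$. From Eq. (12),

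$$
c-i=-\frac{\cos(\Phi+i\eta)}{\sinh(\pi\sigma)\,\sin(\Phi+i\eta+i\pi\sigma)}.
$$

For $\eta=0$, we have $\alpha_D=0$ and $\mathrm{Im}\,c-1=\sinh^2(\pi\sigma)|c-i|^2$. Equation (14) then fixes the constant of proportionality. That it comes out independent of $\Phi$ is a check of unitarity. Subtracting $\alpha_S$ from Eq. (14) and restoring units, we obtain

$$
\alpha_S=C\,\frac{\cos^2\Phi+\sinh^2\eta}{\sin^2\Phi+\sinh^2(\pi\sigma+\eta)}\,\frac{\hbar a^4}{m}\qquad(a>0),\tag{15}
$$

$$
\alpha_D=\frac C2\,\frac{\coth(\pi\sigma)\,\sinh2\eta}{\sin^2\Phi+\sinh^2(\pi\sigma+\eta)}\,\frac{\hbar a^4}{m}\qquad(a>0).\tag{16}
$$

For $a<0$, only deep dimers can form, and Eqs. (12) and (14) give directly

$$
\alpha_D=\frac C2\,\frac{\coth(\pi\sigma)\,\sinh2\eta}{\sin^2\Phi+\sinh^2\eta}\,\frac{\hbar a^4}{m}\qquad(a<0).\tag{17}
$$

Equations (15)–(17), with $\sigma$ from Eq. (5) and the phase from Eq. (13), are our main result. The constant $C$ receives no correction. The first omitted terms are of order $(\ell/|a|)^{4.465}$, compared with $\ell/|a|$ in Eq. (1). Near a narrow peak or minimum, this error should be assigned to $\Phi+i\eta$.

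The constants $z_n$ depend on short-distance physics and must be fitted. There is one for each order, in agreement with the first-order counting of Ref. [9]. Once they are fixed on one side of a Feshbach resonance, they determine the rates on the other side.

The exponent $\sigma$ needs no three-body input. Expanding Eq. (6) gives

$$
\sigma=s_0\left(1+\gamma\,\frac ra\right)+0.277\,\frac{r^2}{a^2}+\dots,
$$

$$
\gamma=\frac{\mathrm{Re}\,[1/L(1+is_0)]}{1+\frac{\pi s_0}{2}\tanh\frac{\pi s_0}{2}-\frac{\pi s_0}{6}\coth\frac{\pi s_0}{6}}=0.3507,\tag{18}
$$

where $L(1+is_0)=0.9044-1.0377\,i$ and $L(2+is_0)=1.8209-0.1615\,i$.

Several predictions are therefore free of three-body parameters. For $a>0$, maximizing over $\Phi$ and $\eta$ gives the sharp bounds

$$
\alpha_S+\alpha_D\le\alpha_{\max},\qquad\alpha_D\le\tfrac14\alpha_{\max},
$$

$$
\alpha_{\max}=\frac{C}{\sinh^2\pi\sigma}\,\frac{\hbar a^4}{m}=67.12\left[1-2.225\,\frac ra+0.73\,\frac{r^2}{a^2}+\dots\right]\frac{\hbar a^4}{m}.\tag{19}
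$$

The first bound is reached at $\sin\Phi=0$ and $\eta=0$, and the second at $\sin\Phi=0$ and $\eta=\pi\sigma$. For $^4$He, with $r/a\approx0.073$, the range lowers $\alpha_{\max}$ by 16%.

For $a<0$, the prefactor in Eq. (17) is

$$
\tfrac12C\coth\pi\sigma=4672\,(1-0.0080\,r/a+\dots).
$$

Its relative first-order correction is about 280 times smaller than that in Eq. (19). On this side of the resonance, the range acts almost entirely through $\Phi$ and $\eta$.

Our formulas can be compared with earlier work. At zero range, they reduce to those of Ref. [6]. Expanding further to first order in $\eta$ gives the forms found in Ref. [2]. The ratio of the coefficients for $a<0$ and $a>0$ is then about $\sinh^2\pi s_0\approx139$, to be compared with $5.61/0.041\approx137$ found there.

The numerical results of Ref. [10] provide an independent test of the range dependence. For $\eta\to0$, the resonances lie at $\sin\Phi=0$ and the minima of $\alpha_S$ at $\cos\Phi=0$. By Eq. (13), a feature with zero-range position $a_0$ is shifted at first order by $-\gamma r\ln|a_0|$ plus a constant common to all features. The shifts of successive features thus differ by $\pi\gamma r/s_0=1.0948\,r$. Those of a minimum and the corresponding resonance differ by half as much, $0.5474\,r$. Reference [10] found $0.351$ for $\gamma$, and $1.095$ and $0.548$ for these two coefficients. The running three-body parameter of that work is the first-order term of $\sigma$.

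Garrido, Gattobigio, and Kievsky found that potential-model rates are well described if $a^4$ is replaced by $a_B^4$, where $1/a_B$ is the binding wave number of the shallow dimer [11]. Since $(a_B/a)^4=1-2r/a+\frac12r^2/a^2+\dots$, Eq. (19) explains the success of this rule and supplies the exact coefficients. Equation (17) shows that no comparable factor should be used for $a<0$.

In summary, we have solved the threshold recombination problem through fourth order in the range, for arbitrary coupling to deep bound states. The result rests on the EFT power counting; we have not proved that the expansion converges for a given potential. It applies at temperatures $k_BT\ll\hbar^2/(ma^2)$. A van der Waals tail contributes at order $(\ell/a)^4$, so for real atoms the formulas hold through third order. The most direct test is the coefficient $-2.225$ in Eq. (19), which requires only the two-body parameters and the height of a recombination maximum in a system with small $\eta$.

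---

[1] E. Nielsen and J. H. Macek, Phys. Rev. Lett. **83**, 1566 (1999); B. D. Esry, C. H. Greene, and J. P. Burke, *ibid.* **83**, 1751 (1999); P. F. Bedaque, E. Braaten, and H.-W. Hammer, *ibid.* **85**, 908 (2000).

[2] E. Braaten and H.-W. Hammer, Phys. Rev. Lett. **87**, 160407 (2001).

[3] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[4] J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **73**, 032704 (2006).

[5] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).

[6] K. Helfrich, H.-W. Hammer, and D. S. Petrov, Phys. Rev. A **81**, 042715 (2010).

[7] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013); Z. Wang, arXiv:2612.35019.

[8] H.-W. Hammer, T. A. Lähde, and L. Platter, Phys. Rev. A **75**, 032715 (2007).

[9] C. Ji, D. R. Phillips, and L. Platter, Ann. Phys. **327**, 1803 (2012).

[10] C. Ji, E. Braaten, D. R. Phillips, and L. Platter, Phys. Rev. A **92**, 030702(R) (2015).

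[11] E. Garrido, M. Gattobigio, and A. Kievsky, Phys. Rev. A **88**, 032701 (2013). For mixtures, see B. Acharya, C. Ji, and L. Platter, arXiv:1606.04508.

[12] B. Gao, Phys. Rev. A **58**, 1728 (1998). For a related use in difference equations, see V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992).

[13] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[14] H. W. Grießhammer, Nucl. Phys. A **760**, 110 (2005).

[15] S. Tan, Phys. Rev. A **78**, 013636 (2008); S. Zhu and S. Tan, arXiv:1710.04147.
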